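\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{known}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\ta}{\overline{\tau}}
\newcommand{\ux}{\underline{x}}
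\allowdisplaybreaks

\title{Non-Stationary Gromov--Witten Invariants as Periods\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borot and Norbury expressed the non-stationary Gromov--Witten invariants of $\bp^1$ as regularised periods of the analytic continuation of the stationary generating series. We prove this, in all genera, for every smooth projective variety with semisimple quantum cohomology, at any point of convergence where the canonical coordinates are distinct. We show that the stationary series then obey a closed topological recursion. For semisimple Fano manifolds we also treat coinciding canonical coordinates. For Fano complete intersections, semisimple or not, we give a closed period formula for the descendants of all ambient classes.
\end{abstract}

\section{Introduction}

The stationary Gromov--Witten invariants of $\bp^1$ are the coefficients at infinity of the correlators of topological recursion on the curve $x=z+1/z$, $y=\ln z$. This was predicted in \cite{NS} and established in \cite{DOSS}. Borot and Norbury \cite[Theorem~1]{BN} found that the same correlators store the descendants of the unit, as regularised integrals between the two points above $x=\infty$. Thus the whole theory of $\bp^1$ is obtained from its stationary sector by analytic continuation and linear operations. Their proof evaluates the integrals on a rational curve and compares the result with the $S$-matrix. In higher dimension the stationary series are in general transcendental, the $S$-matrix is rarely explicit, and a single class has to account for all of the cohomology. We show that the theorem nevertheless extends to all targets with semisimple quantum cohomology. The reason is the hard Lefschetz theorem.

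Let $X$ be a connected smooth complex projective variety of dimension $N\geq1$. Let $H=H^{\rm even}(X,\bc)$, with Poincar\'e pairing $(\cdot,\cdot)$ and point class $\pt$. Given a character $d\mapsto q^d$ of $H_2(X,\bz)/{\rm torsion}$ and a class $t\in H$, the connected descendant invariants are
\begin{gather}\label{corr}
\bigg\langle\prod_{i=1}^n\tau_{b_i}(\gamma_i)\bigg\rangle_g=\sum_{d,m}\frac{q^d}{m!}\int_{[\overline{\mathcal M}_{g,n+m}(X,d)]^{\rm vir}}\prod_{i=1}^n\psi_i^{b_i}{\rm ev}_i^*(\gamma_i)\prod_{i=n+1}^{n+m}{\rm ev}_i^*(t).
\end{gather}
We call $(q,t)$ \emph{admissible} if there are an ample divisor class $D$ and $\epsilon>0$ such that all these sums converge absolutely when $q^d$ is replaced by $q^de^{\epsilon D\cdot d}$. If $X$ is Fano and $t=0$, the sums are finite and every $q$ is admissible. Outside the appendix, $(q,t)$ is assumed admissible. The stationary series are
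\begin{gather}\label{stat}
\Omega_{g,n}(x_1,\ldots,x_n)=\sum_{b_1,\ldots,b_n\geq0}\bigg\langle\prod_{i=1}^n\tau_{b_i}(\pt)\bigg\rangle_g\prod_{i=1}^n\frac{\Gamma(b_i+\nu)}{x_i^{b_i+\nu}},\qquad \nu=\frac{N+3}{2}.
\end{gather}
For $X=\bp^1$ and $(q,t)=(1,0)$ these are the series of \cite{NS,BN}.

We use three endomorphisms of $H$. The grading $\mu$ acts on $H^{2p}$ by $p-N/2$, and $\rho$ is the cup product with $c_1=c_1(X)$. The operator $U$ is the quantum product $\star$ at $(q,t)$ with the Euler field $c_1+\sum_p(1-p)t_p$, where $t_p$ is the component of $t$ in $H^{2p}$. Let $\cs$ be the universal cover of $\bc\setminus\Spec U$, with a fixed lift of the half-line $x\gg0$. For $2g-2+n>0$, the series \eqref{stat} converges for $x_i\gg0$ and continues to $\cs^n$ as a finite sum of products $f_1(x_1)\cdots f_n(x_n)$, see Proposition~\ref{cont}.

A \emph{contour} is a path $C$ in $\cs$ whose two ends tend to $x=-\infty$ along horizontal half-lines, usually on different sheets. A \emph{chain} is a finite complex linear combination of contours. For each factor $f$ as above there is a convergent expansion
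\begin{gather}\label{defI}
\cl_C[f](w):=\frac1{2\pi\ii}\int_Ce^{wx}f(x)\,\dd x=\sum_{a\in\frac12\bz}\ \sum_{j=0}^{N}c_{a,j}\,w^a(\ln w)^j,\qquad w>0,
\end{gather}
and we define the \emph{regularised period} $\ci^C_a[f]:=c_{a,0}$. If $a\geq0$ is an integer and $\frac1{2\pi\ii}\int_C\frac{x^a}{a!}f\,\dd x$ converges absolutely, then $\ci_a^C[f]$ is this integral. If $a$ is not a non-negative integer, $\ci_a^C[f]$ depends only on the behaviour of $f$ at the ends of $C$, like a residue. For the unstable cases we put
\begin{gather*}
\widetilde\Omega_{0,1}=\Omega_{0,1}''+\frac{\Gamma(\nu)}{x^{\nu}}+(t,\pt)\frac{\Gamma(\nu+1)}{x^{\nu+1}},\qquad \widetilde\Omega_{0,2}=-(\partial_{x_1}+\partial_{x_2})\Omega_{0,2}.
\end{gather*}

\begin{theorem}\label{th:main}
Assume that the eigenvalues of $U$ are distinct. For each $p$ and each $\gamma\in H^{2p}(X,\bc)$ there is a chain $C(\gamma)$ such that the regularised periods $\ci_b^\gamma:=\ci^{C(\gamma)}_{b+p-(N-1)/2}$ satisfy
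\begin{gather}\label{main}
\bigg\langle\prod_{i=1}^n\tau_{b_i}(\gamma_i)\bigg\rangle_g=\bigg(\bigotimes_{i=1}^n\ci_{b_i}^{\gamma_i}\bigg)\Omega_{g,n}
\end{gather}
for $2g-2+n>0$, all $b_i\geq0$ and all homogeneous $\gamma_i$. In the unstable cases,
\begin{gather}\label{mainun}
\langle\tau_b(\gamma)\rangle_0=\ci^\gamma_{b+2}\big[\widetilde\Omega_{0,1}\big],\qquad
\langle\tau_a(\gamma)\tau_b(\delta)\rangle_0=\sum_{j=0}^b(-1)^j\,\ci^\gamma_{a+1+j}\otimes\ci^\delta_{b-j}\big[\widetilde\Omega_{0,2}\big].
\end{gather}
\end{theorem}

The hypothesis forces the odd cohomology to vanish \cite{HMT}, so all insertions are covered. It holds for $\bp^N$ at $(q,t)=(1,0)$. More generally, if the big quantum cohomology of $X$ converges and is generically semisimple, then a generic $(q,t)$ near the large radius limit is admissible \cite{CI} and satisfies the hypothesis. This includes all smooth projective toric varieties, Fano or not, and complete flag varieties. The appendix gives a version for every $X$ with generically semisimple quantum cohomology, with no convergence assumption.

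Some hypothesis is necessary. Let $W\subseteq H$ be the smallest subspace which contains $\pt$ and is stable under $\mu$ and $U$.

\begin{theorem}\label{th:fano}
\begin{itemize}
\item[$(i)$] If \eqref{main} holds for $(g,n)=(0,3)$ and all homogeneous $\gamma_i$, with arbitrary linear functionals in place of the $\ci^\gamma_b$, then $W=H$.
\item[$(ii)$] Let $X$ be Fano, let $t=0$, and assume that $(H,\star)$ is semisimple, where $U$ may have repeated eigenvalues. Then $W$ contains $1,c_1,\ldots,c_1^N$, and the conclusion of Theorem~\ref{th:main} holds for all insertions in $W$.
\end{itemize}
\end{theorem}

So for a semisimple Fano manifold the descendants of the unit are always periods of the stationary series, and all descendants are periods if and only if $W=H$. For instance $W\neq H$ for $\bp^1\times\bp^1$ at $q=1$, by the symmetry exchanging the factors. Hence ``distinct eigenvalues'' cannot be weakened to ``semisimple'' in Theorem~\ref{th:main}.

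Our next result makes the periods explicit and does not need semisimplicity. Let $X$ be Fano with $(q,t)=(1,0)$, let $T$ be the spectral radius of $U$, and let $\Gh=\prod_i\Gamma(1+\delta_i)$, where $\delta_i$ are the Chern roots of $TX$. Let $C_T$ be the path which comes from $+\infty$ along the real axis, turns once around $T$, and returns to $+\infty$ on the sheet where \eqref{stat} holds.

\begin{theorem}\label{th:gamma}
Assume that $X$ satisfies Property $\mathcal O$ and Gamma conjecture~I of \cite{GGI}. For $2g-2+n>0$ and $w_i>0$,
\begin{gather}\label{gammaf}
\int_{C_T^{\,n}}\Omega_{g,n}\prod_{i=1}^ne^{-w_ix_i}\dd x_i=\big({-}(2\pi)^{1-N}\big)^n\bigg\langle\prod_{i=1}^n\sum_{b\geq0}(-w_i)^b\,\tau_b\big(w_i^{\mu+1/2}w_i^{-\rho}\,\Gh\big)\bigg\rangle_g.
\end{gather}
If moreover $\Gh=G(c_1)$ for a polynomial $G$, then \eqref{main} and \eqref{mainun} hold for the insertions $c_1^k$, $0\leq k\leq N$, with
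\begin{gather}\label{explicit}
\ci_b^{c_1^k}[f]=(-1)^{b+1}(2\pi)^{N-1}\big[w^{b+k-(N-1)/2}\ell^0\big]\,\frac{(-\partial_\ell)^k}{G(-\partial_\ell)}\int_{C_T}e^{-wx}f(x)\,\dd x.
\end{gather}
Here the integral is expanded in $w$ and $\ell=\ln w$, which are then treated as independent variables.
\end{theorem}

Both assumptions hold for projective spaces \cite{GGI}, for all Fano complete intersections in them \cite[Corollary~1.3]{Ke}, and for Fano threefolds of Picard rank one \cite{GZ}. For $\bp^1$ we have $G(c)=1-\gamma_Ec$ with $\gamma_E$ the Euler constant, the path $C_T$ runs from $z=0$ to $z=\infty$, and we recover the theorem of \cite{BN}. We do not prove that Theorem~\ref{th:fano}$(ii)$ extends to all Fano manifolds with non-semisimple quantum cohomology. Theorem~\ref{th:gamma} cannot give this, since Gamma conjecture~I has counterexamples \cite{GHIKLS}.

Finally, as for $\bp^1$, the series whose periods we take are computed by a recursion which involves no other invariants. Let $u_j$ be the eigenvalues of $U$, and choose a component of the preimage in $\cs$ of a small punctured disc around each $u_j$. On it, write $f(\ux)$ for $f(x)$ minus its continuation once around $u_j$. Let $y$ be any solution of $y''=\widetilde\Omega_{0,1}$ on $\cs$.

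\begin{theorem}\label{th:tr}
Assume that the eigenvalues of $U$ are distinct. For $x$ near $u_j$ and $x'\to x$,
\begin{gather}\label{kappa}
\Omega_{0,2}(\ux',\ux)=\frac{2\kappa_j}{(x'-x)^2}+P_j(x)+O(x'-x),
\end{gather}
where $\kappa_j$ is constant. The components can be chosen so that all $\kappa_j\neq0$. For any such choice, $2g-2+n>0$ and $I=\{2,\ldots,n\}$,
\begin{gather*}
\Omega_{g,n}(x_1,x_I)=-\sum_j\Res_{x=u_j}\frac{\int_{u_j}^x\Omega_{0,2}(x_1,\ux')\,\dd x'}{4\kappa_j\,y(\ux)}\Bigg[\Omega_{g-1,n+1}(\ux,\ux,x_I)\\
\hspace{50mm}+\sum^{\circ}_{\substack{h+h'=g\\ J\sqcup J'=I}}\Omega_{h,1+|J|}(\ux,x_J)\,\Omega_{h',1+|J'|}(\ux,x_{J'})\Bigg]\dd x.
\end{gather*}
The symbol $\circ$ excludes terms containing $\Omega_{0,1}$, and $\Omega_{0,2}(\ux,\ux)$ stands for $P_j(x)$.
\end{theorem}

\begin{remark}
The closest earlier period formulas start from a given spectral curve. Primary invariants of Hurwitz Frobenius manifolds are written as periods in \cite{DNOPSp}. Descendants are written as Laplace transforms in \cite{FLZ} for equivariant $\bp^1$, in \cite{Tang} for weighted projective lines, and in \cite{GJZ} for a class of spectral curves; formula \eqref{gammaf} is of this kind. In higher dimension, Norbury \cite{Nor} recovered the \emph{primary} insertions of $\bp^N$ by interpolating stationary invariants.

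The ancestor invariants of any semisimple theory satisfy a local recursion \cite{DOSS,Mil}. Global curves for it were studied in \cite{DNOPSs}. Xiong and Zhou \cite{XZ} recently constructed connected spectral curves for the ancestors of all semisimple conformal Frobenius manifolds. For $\bp^N$, $N\geq2$, their explicit hypergeometric function $y$ is a constant multiple of one of our choices of $y$. We deduce Theorem~\ref{th:tr} from the local recursion; what we add is that, for every $X$ as above, it closes on the stationary sector.
\end{remark}

The proofs use the Laplace transform between the quantum connection and the second structure connection, which is classical \cite{BJL,Dub}; see also \cite{CM}. It attaches a cohomology class to each contour. The main point is that these classes span $H$, although they all come from the one solution attached to $\pt$. A Wronskian argument, in the manner of Fuchs's relation, shows that the trace of $\mu$ on the associated graded of their span is at most $0$. Hard Lefschetz gives the opposite inequality, and the case of equality produces the unit class.

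Section~\ref{sec:gw} collects facts on the $S$-matrix and continues the stationary series. Section~\ref{sec:per} defines the class of a contour, and Section~\ref{sec:V} studies the span of these classes. Theorems~\ref{th:main} and~\ref{th:fano} are proved in Section~\ref{sec:proof}, Theorem~\ref{th:gamma} in Section~\ref{sec:gamma}, and Theorem~\ref{th:tr} in Section~\ref{sec:tr}.

\section{Gromov--Witten invariants}\label{sec:gw}

\subsection{Ancestors and the $S$-matrix}\label{sec:S}

The facts in this subsection are standard \cite{KM,Giv}. The $S$-matrix $S(w)=\sum_{k\geq0}S_kw^k$ is defined by $S_0={\rm Id}$ and $(S_k\gamma,\delta)=\langle\tau_{k-1}(\gamma)\tau_0(\delta)\rangle_0$ for $k\geq1$. We set $S_k=0$ and $\tau_k=0$ for $k<0$.

For $2g-2+n>0$, the ancestor insertions $\ta_k$ are defined as in \eqref{corr}, with the $\psi$-classes pulled back from $\overline{\mathcal M}_{g,n}$. Ancestor invariants vanish when $\sum_ik_i>3g-3+n$, and
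\begin{gather}\label{anc}
\bigg\langle\prod_{i=1}^n\tau_{b_i}(\gamma_i)\bigg\rangle_g=\sum_{k_1,\ldots,k_n\geq0}\bigg\langle\prod_{i=1}^n\ta_{k_i}(S_{b_i-k_i}\gamma_i)\bigg\rangle_g.
\end{gather}
In the unstable cases,
\begin{gather}\label{unst}
\langle\tau_b(\gamma)\rangle_0=(S_{b+2}\gamma,1),\qquad
\langle\tau_{a-1}(\gamma)\tau_b(\delta)\rangle_0+\langle\tau_a(\gamma)\tau_{b-1}(\delta)\rangle_0=(S_a\gamma,S_b\delta),
\end{gather}
the latter for $(a,b)\neq(0,0)$. It implies $(S(w)\gamma,S(-w)\delta)=(\gamma,\delta)$. Also $(S_1\gamma,1)=(t,\gamma)$.

The operators $U$ and $\rho$ are self-adjoint, $\mu$ is skew-adjoint, and $[\mu,\rho]=\rho$. The dimension constraint gives
\begin{gather}\label{hom}
w\partial_wS=[\mu,S]+w(US-S\rho).
\end{gather}
This linear system is Fuchsian at $w=0$ and has no other finite singularity, so its formal solution $S(w)$ is entire. Hence $Y(w):=S(w)w^\mu w^\rho$ is a fundamental solution of
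\begin{gather}\label{qde}
w\partial_wY=(\mu+wU)Y
\end{gather}
on the universal cover of $\bc^*$. If $q^d$ is replaced by $q^de^{sD\cdot d}$, the divisor equation reads
\begin{gather}\label{div}
\partial_sS=w\big((D\star)S-SD\big),
\end{gather}
where $D$ without a star denotes cup product.

\subsection{Specialising to the point class}

Since $\rho\,\pt=0$, equation \eqref{hom} gives
\begin{gather}\label{rec}
(k+N/2-\mu)S_k\pt=US_{k-1}\pt,\qquad k\geq0.
\end{gather}
The eigenvalues of $k+N/2-\mu$ are at least $k$. Therefore $S_k\pt\in W$, and $\|S_k\pt\|\leq\|U\|^k\|\pt\|/k!$ in any Hermitian norm for which the grading is orthogonal. So the series
\begin{gather*}
\xi(x):=\sum_{k\geq0}\frac{\Gamma(k+\nu)}{x^{k+\nu}}\,S_k\pt
\end{gather*}
converges for $|x|>\|U\|$. By \eqref{rec} it satisfies the second structure equation
\begin{gather}\label{second}
(x-U)\,\xi'=-\big(\mu+\tfrac32\big)\xi.
\end{gather}
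Thus $\xi$ extends to a holomorphic map $\cs\to W$. The system \eqref{second} is Fuchsian at $\infty$, so each branch of $\xi$, and each of its derivatives, has polynomial growth in sectors at $\infty$.

Let $\cf$ be the space of functions on $\cs$ spanned by the components of $\xi$ and their derivatives. For an $H$-valued function $\varphi$ we abbreviate $\Phi[\varphi](x):=\sum_{k\geq0}\ta_k\big((-\partial_x)^k\varphi(x)\big)$.

\begin{proposition}\label{cont}
For $2g-2+n>0$,
\begin{gather}\label{Oxi}
\Omega_{g,n}=\bigg\langle\prod_{i=1}^n\Phi[\xi](x_i)\bigg\rangle_g\in\cf^{\otimes n}.
\end{gather}
Moreover $\widetilde\Omega_{0,1}=(\xi(x),1)$ and $\widetilde\Omega_{0,2}=(\xi(x_1),\xi(x_2))$.
\end{proposition}

\begin{proof}
We have $(-\partial_x)^k\xi=\sum_b\Gamma(b+\nu)x^{-b-\nu}S_{b-k}\pt$. So \eqref{Oxi} follows from \eqref{anc}, and the sum is finite because only finitely many ancestor invariants of type $(g,n)$ are non-zero. The last two formulas are \eqref{unst}, together with $(\pt,1)=1$, $(S_1\pt,1)=(t,\pt)$ and $(\pt,\pt)=0$.
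\end{proof}

\section{Properties of regularised periods}\label{sec:per}

\subsection{The class of a contour}

We need contours with ends in any direction. For $\theta\in\br$, a contour has \emph{phase} $\theta$ if its ends go to infinity along half-lines with direction $-e^{-\ii\theta}$. Then $\cl_C[f](w)$ converges for $f\in\cf$ and $|\arg w-\theta|<\pi/2$, which we regard as a sector in the universal cover of $\bc^*$. The contours of the introduction have phase $0$. Integration by parts gives
\begin{gather}\label{ibp}
\cl_C[-f']=w\,\cl_C[f].
\end{gather}

\begin{lemma}\label{class}
For each contour $C$ of phase $\theta$ there is a unique $A_C\in H$ such that
\begin{gather*}
\cl_C\big[(-\partial_x)^k\xi\big]=w^{k+1/2}\,Y(w)A_C,\qquad k\geq0.
\end{gather*}
The span $V$ of the classes $A_C$ does not depend on $\theta$. It contains $\pt$ and is stable under $\rho$.
\end{lemma}

\begin{proof}
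Let $Z=\cl_C[\xi]$. By \eqref{ibp} and \eqref{second},
\begin{gather*}
w\partial_wZ=w\cl_C[x\xi]=-\cl_C[\xi+x\xi']=\cl_C\big[\big(\mu+\tfrac12\big)\xi-U\xi'\big]=\big(\mu+\tfrac12+wU\big)Z.
\end{gather*}
Hence $w^{-1/2}Z$ solves \eqref{qde}. This defines $A_C$, and \eqref{ibp} gives the formula for all $k$.

If $|\theta'-\theta|<\pi/2$, we may swing the ends of $C$ to phase $\theta'$ outside a large disc. By Cauchy's theorem the integral does not change on the overlap of the two sectors, so neither does the class. Thus $V$ is independent of $\theta$. A contour of phase $\theta$ also has phase $\theta+2\pi$. Since $Y(e^{2\pi\ii}w)=(-1)^NY(w)e^{2\pi\ii\rho}$, its two classes differ by the operator $(-1)^{N+1}e^{2\pi\ii\rho}$. So $V$ is stable under the unipotent operator $e^{2\pi\ii\rho}$, and hence under $\rho$.

Finally let $C_\infty$ be the contour which goes from $\arg x=-\pi$ to $\arg x=\pi$ outside a large disc, on the sheet where the series for $\xi$ is valid. Hankel's formula $\cl_{C_\infty}[\Gamma(a)x^{-a}]=w^{a-1}$ gives $\cl_{C_\infty}[\xi]=w^{\nu-1}S(w)\pt=w^{1/2}Y(w)\pt$. So $A_{C_\infty}=\pt$.
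\end{proof}

\subsection{Evaluation on the derivatives of $\xi$}

Lemma~\ref{class} shows that the expansion \eqref{defI} exists for all $f\in\cf$. So each $\ci^C_a$ is a linear functional on $\cf$. We extend $A_C$ linearly to chains.

\begin{proposition}\label{eval}
Let $\gamma\in V\cap H^{2p}$, and let $C(\gamma)$ be a chain of phase $0$ with class $\gamma$. Then $\ci^\gamma_b=\ci^{C(\gamma)}_{b+p-(N-1)/2}$ satisfies
\begin{gather}\label{key}
\ci_b^\gamma\big[(-\partial_x)^k\xi\big]=S_{b-k}\gamma,\qquad b,k\geq0.
\end{gather}
\end{proposition}

\begin{proof}
The part of $w^{k+1/2}S(w)w^\mu w^\rho\gamma$ free of logarithms is $w^{k+p-(N-1)/2}S(w)\gamma$.
\end{proof}

\section{Properties of $V$}\label{sec:V}

\subsection{Behaviour at an eigenvalue}

Write $H_u=\ker(U-u)$. The following local statement is known, see \cite{Dub} and, for repeated eigenvalues, \cite[Lemma~2.1.16]{PS}. We include a proof.

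\begin{lemma}\label{local}
Let $u\in\Spec U$. Assume that $u$ is simple or that $(H,\star)$ is semisimple. Then each solution of \eqref{second} near $u$ is a sum of two solutions
\begin{gather*}
h_1(x)+(x-u)^{-3/2}h_2(x),
\end{gather*}
with $h_1$, $h_2$ holomorphic at $u$. The map $(x-u)^{-3/2}h_2\mapsto h_2(u)$ is an isomorphism from the space of solutions of the second kind onto $H_u$.
\end{lemma}

\begin{proof}
In both cases $(x-U)^{-1}$ has a simple pole at $u$, whose residue is the orthogonal projector $\pi_u$ onto $H_u$. We claim that $\pi_u\mu\pi_u=0$. If $u$ is simple this holds because $\mu$ is skew-adjoint.

In the semisimple case use the orthogonal basis of primitive idempotents. The diagonal entries $\mu_{ii}$ vanish for the same reason. Let $v$ be the $i$th idempotent at the given point, and let $\partial_v$ be the derivative with respect to $t$ in the direction $v$. The coefficient of $w$ in \eqref{hom} is $U=\rho+S_1-[\mu,S_1]$, and $\partial_vS_1=v\star$. Hence $\partial_vU=v{\star}+[v\star,\mu]$. Differentiating $[v\star,U]=0$ gives
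\begin{gather*}
[\partial_v(v\star),U]+[v\star,[v\star,\mu]]=0.
\end{gather*}
If $j\neq i$ and the $i$th and $j$th eigenvalues of $U$ agree, the $(i,j)$ entry of this identity is $\mu_{ij}=0$. This proves the claim.

The system \eqref{second} therefore has a simple pole at $u$, with residue $R=-\pi_u(\mu+\frac32)$. The image of $R$ is $H_u$, on which $R=-\frac32$. So $R$ is diagonalisable with eigenvalues $-\frac32$ and $0$. These do not differ by an integer, so there is a fundamental solution $({\rm Id}+O(x-u))(x-u)^R$ whose first factor is holomorphic.
\end{proof}

\subsection{The Wronskian}

In the rest of this section $(H,\star)$ is semisimple. This holds in particular when the eigenvalues of $U$ are distinct. Let $E_u\subseteq H_u$ be the span of the vectors $h_2(u)$ coming from all branches of $\xi$ near $u$, and put
\begin{gather*}
E=\bigoplus_uE_u,\qquad c=\sum_uu\dim E_u.
\end{gather*}
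Let $\gr V$ be the graded subspace of $H$ spanned by the lowest degree components of the non-zero elements of $V$. It has the same dimension $r\geq1$ as $V$. Let $m=\tr(\mu|_{\gr V})$. Choose a basis $A_1,\ldots,A_r$ of $V$ and define
\begin{gather*}
\mathcal W(w)=w^{-m}e^{-cw}\,Y(w)A_1\wedge\cdots\wedge Y(w)A_r\in\Lambda^rH.
\end{gather*}

\begin{lemma}\label{wronsk}
We have $\dim E=r$, and $\mathcal W$ is a polynomial of degree $-m$. Its constant term spans $\Lambda^r\gr V$ and its leading coefficient spans $\Lambda^rE$. In particular $m\leq0$.
\end{lemma}

\begin{proof}
\textbf{Behaviour at $w=0$.} The operator $w^\rho$ preserves $V$ and has determinant $1$ on it. Hence
\begin{gather*}
\mathcal W(w)=e^{-cw}\,\big(\Lambda^rS(w)\big)\,w^{\mu-m}(A_1\wedge\cdots\wedge A_r).
\end{gather*}
The weights of $\mu$ on $\Lambda^rH$ differ by integers. The lowest weight component of $A_1\wedge\cdots\wedge A_r$ spans $\Lambda^r\gr V$ and has weight $m$. So $\mathcal W$ is entire, and $\mathcal W(0)$ spans $\Lambda^r\gr V$.

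\textbf{Behaviour at $w=\infty$.} For all but finitely many $\theta$ modulo $2\pi$, the half-lines $u-e^{-\ii\theta}\br_{\geq0}$, $u\in\Spec U$, are disjoint. Fix such a $\theta$. Let $C_u$ be the loop which comes from infinity along the half-line of $u$, turns around $u$ and goes back. These loops generate the fundamental group of $\bc\setminus\Spec U$ based in the half-plane $\operatorname{Re}(e^{\ii\theta}x)\ll0$. Hence, for any contour $C$ of phase $\theta$, the integral $\cl_C[\xi]$ is a signed sum of integrals of branches of $\xi$ along the $C_u$. Conversely, each lift of $C_u$ is a contour. So these integrals span the space of functions $w^{1/2}Y(w)V$.

Decompose a branch as in Lemma~\ref{local}. The solution $h_1$ is holomorphic along the closed half-line and contributes $0$. The contribution of the other summand depends only on $h_2(u)$, and linearly. By Watson's lemma it equals
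\begin{gather}\label{watson}
\pm\frac{w^{1/2}e^{uw}}{\Gamma(3/2)}\big(h_2(u)+O(1/w)\big),\qquad w\to\infty,\quad|\arg w-\theta|\leq\pi/4.
\end{gather}
Thus $Y(w)V$ is spanned by solutions $e^{uw}(e+O(1/w))$, where $u$ runs over $\Spec U$ and $e$ over a basis of $E_u$. Their exterior product, multiplied by $e^{-cw}$, tends to a generator of $\Lambda^{\dim E}E$. So they are linearly independent, $\dim E=r$, and $w^m\mathcal W(w)$ tends to a generator of $\Lambda^rE$ in this sector.

Finitely many such sectors cover $0\leq\arg w\leq2\pi$. Hence the entire function $\mathcal W$ is $O(|w|^{-m})$ at infinity, and is a polynomial by Liouville's theorem. The limit just found gives its degree and leading coefficient.
\end{proof}

\subsection{Application of hard Lefschetz}

\begin{proposition}\label{HL}
Suppose that $V$ is stable under cup product with an ample class $D$. Then $Y(w)V=\gr V=E$ for all $w$, and this space contains $1$.
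\end{proposition}

\begin{proof}
The space $\gr V$ is also stable under $D$. Let $n_a$ be the dimension of its part of $\mu$-weight $a$. For $a>0$, the hard Lefschetz theorem says that $D^{2a}$ is injective on the classes of weight $-a$. Hence $n_a\geq n_{-a}$ and
\begin{gather*}
m=\sum_{a>0}a\,(n_a-n_{-a})\geq0.
\end{gather*}
By Lemma~\ref{wronsk} we get $m=0$. Then $\mathcal W$ is constant, which gives $Y(w)V=\gr V=E$. Moreover $n_a=n_{-a}$ for all $a$. Since $\pt\in V$, we obtain $n_{-N/2}=n_{N/2}=1$, that is, $1\in\gr V$.
\end{proof}

If $X$ is Fano, Lemma~\ref{class} allows us to take $D=c_1$. For other targets we vary $q$.

\begin{lemma}\label{Dstable}
If the eigenvalues of $U$ are distinct, then $V$ is stable under the ample class $D$ in the definition of admissibility.
\end{lemma}

\begin{proof}
Replace $q^d$ by $q^de^{sD\cdot d}$. Then $U$ and the $S_k$ are holomorphic and $2\pi\ii$-periodic in the half-plane $\operatorname{Re}s<\epsilon$. The eigenvalues of $U$ are distinct outside a discrete set. Its complement $B$ is connected and contains $0$ and $2\pi\ii$. From \eqref{div}, $w^\mu D=wDw^\mu$ and $D\,\pt=0$ we get
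\begin{gather*}
\partial_s\big(Ye^{sD}\big)=w(D\star)Ye^{sD},\qquad\partial_s\xi=-(D\star)\partial_x\xi.
\end{gather*}
Fix $s_0\in B$ and small disjoint discs around the eigenvalues at $s_0$. For $s$ near $s_0$ each disc contains exactly one eigenvalue. So every contour can be deformed to avoid the discs, and we may use the same contours for all such $s$. Along any of them, $\xi$ is holomorphic in $s$ with locally uniform polynomial growth in $x$, by \eqref{second}. By \eqref{ibp}, $\partial_s\cl_C[\xi]=w(D\star)\cl_C[\xi]$. Hence $e^{-sD}A_C(s)$ does not depend on $s$.

It follows that $e^{-sD}V(s)$ is locally constant, and thus constant, on $B$. Since $V(2\pi\ii)=V(0)=V$, we find $e^{-2\pi\ii D}V=V$. As $D$ is nilpotent, $DV\subseteq V$.
\end{proof}

\begin{proposition}\label{full}
If the eigenvalues of $U$ are distinct, then $V=E=H$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Dstable} and Proposition~\ref{HL}, $1\in E=\bigoplus_uE_u$. Each $H_u$ is the line spanned by a primitive idempotent, and $1$ is the sum of all of these idempotents. So $E_u=H_u$ for every $u$, and $\dim V=\dim E=\dim H$.
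\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:fano}}\label{sec:proof}

Under the hypothesis of Theorem~\ref{th:main}, Propositions~\ref{full} and~\ref{eval} provide, for every homogeneous $\gamma$, a chain whose periods satisfy \eqref{key}. The next two subsections use nothing else about the functionals.

\subsection{The stable cases}\label{sec:stable}

By \eqref{Oxi}, \eqref{key} and \eqref{anc}, in this order,
\begin{gather*}
\bigg(\bigotimes_{i=1}^n\ci_{b_i}^{\gamma_i}\bigg)\Omega_{g,n}=\sum_{k_1,\ldots,k_n}\bigg\langle\prod_{i=1}^n\ta_{k_i}\Big(\ci_{b_i}^{\gamma_i}\big[(-\partial_x)^{k_i}\xi\big]\Big)\bigg\rangle_g\\
\qquad=\sum_{k_1,\ldots,k_n}\bigg\langle\prod_{i=1}^n\ta_{k_i}(S_{b_i-k_i}\gamma_i)\bigg\rangle_g=\bigg\langle\prod_{i=1}^n\tau_{b_i}(\gamma_i)\bigg\rangle_g.
\end{gather*}

\subsection{The $(0,1)$ and $(0,2)$ cases}\label{sec:unstable}

Proposition~\ref{cont} and \eqref{key} give
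\begin{gather*}
\ci^\gamma_{b+2}\big[\widetilde\Omega_{0,1}\big]=(S_{b+2}\gamma,1),\qquad \ci^\gamma_a\otimes\ci^\delta_b\big[\widetilde\Omega_{0,2}\big]=(S_a\gamma,S_b\delta).
\end{gather*}
The first is $\langle\tau_b(\gamma)\rangle_0$ by \eqref{unst}. The second relation in \eqref{unst} telescopes to
\begin{gather}\label{two}
\langle\tau_a(\gamma)\tau_b(\delta)\rangle_0=\sum_{j=0}^b(-1)^j(S_{a+1+j}\gamma,S_{b-j}\delta).
\end{gather}
This completes the proof of Theorem~\ref{th:main}.\qed

\subsection{Proof of Theorem~\ref{th:fano}}

$(i)$ Take the functionals $\ci_0^\gamma$ for $\gamma$ in a homogeneous basis of $H$. Extend them to all of $\cf$ if necessary, and then linearly in $\gamma$. Put $\sigma(\gamma)=\ci_0^\gamma[\xi]$. Since $\xi$ takes values in $W$, this is a linear map $H\to W$. By \eqref{Oxi}, $\Omega_{0,3}=(\xi(x_1)\star\xi(x_2),\xi(x_3))$. Hence
\begin{gather*}
(\gamma,\delta)=\langle\tau_0(\gamma)\tau_0(\delta)\tau_0(1)\rangle_0=\big(\sigma(\gamma)\star\sigma(\delta),\sigma(1)\big).
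\end{gather*}
The pairing is non-degenerate, so $\sigma$ is injective and $W=H$.

$(ii)$ By Lemma~\ref{class}, Proposition~\ref{HL} applies with $D=c_1$. Thus $E$ is graded, contains $1$, and
\begin{gather*}
w^{-\mu}S(w)w^\mu\,V=w^{-\mu}Y(w)V=E.
\end{gather*}
As $t=0$, only classes $d\neq0$ contribute to $S_k$ for $k\geq1$. By the dimension constraint, the contribution of $d$ raises the weight by $k-c_1\cdot d$. It therefore occurs in $w^{-\mu}S(w)w^\mu$ with the factor $w^{c_1\cdot d}$, and $c_1\cdot d>0$. Letting $w\to0$ gives $V=E$.

Now $E$ contains $\pt$ and is stable under $\mu$ and $U$, so $W\subseteq E$. Conversely $E\subseteq W$, because all branches of $\xi$ take values in $W$. Hence $W=V$. This space is graded, contains $1$ and is stable under $\rho$. We conclude by Proposition~\ref{eval} and Sections~\ref{sec:stable}--\ref{sec:unstable}.\qed

\section{Proof of Theorem~\ref{th:gamma}}\label{sec:gamma}

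The matrix $Y^-(w):=S(-w)w^\mu w^{-\rho}$ is a fundamental solution of
\begin{gather}\label{qdem}
w\partial_wY^-=(\mu-wU)Y^-.
\end{gather}
We use the hypotheses in the following form \cite[Section~3]{GGI}. The spectral radius $T$ is a simple eigenvalue of $U$. The solutions $Z$ of \eqref{qdem} for which $e^{Tw}Z(w)$ grows at most polynomially as $w\to+\infty$ are exactly the multiples of $Y^-(w)\Gh$. Note that all other eigenvalues have real part less than $T$.

\begin{lemma}\label{thimble}
For $w>0$ we have $\int_{C_T}e^{-wx}\xi(x)\,\dd x=-(2\pi)^{1-N}w^{1/2}\,Y^-(w)\Gh$.
\end{lemma}

\begin{proof}
Choose $e\in H_T$ with $(e,e)=1$. Let $\varphi=(x-T)^{-3/2}(e+O(x-T))$ be the solution of the second kind given by Lemma~\ref{local}, with the square root positive for $x>T$. On the sheet of \eqref{stat} we can write $\xi=\alpha\varphi+h_1$ with $h_1$ holomorphic at $T$.

As in Lemma~\ref{class}, $w^{-1/2}\int_{C_T}e^{-wx}\varphi\,\dd x$ solves \eqref{qdem}. By Watson's lemma it equals $2\Gamma(-\frac12)e^{-Tw}(e+O(1/w))$. This remains true for its continuation to $|\arg w|\leq\pi/2$, because the half-line from $T$ can be rotated through angles up to $\pm\pi/2$ without meeting another eigenvalue. By hypothesis there is then a constant $\beta\neq0$ with
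\begin{gather*}
Y^-(w)\Gh=\beta e^{-Tw}\big(e+O(1/w)\big),\qquad|\arg w|\leq\pi/2,\\
\int_{C_T}e^{-wx}\xi\,\dd x=-4\sqrt\pi\,\frac\alpha\beta\,w^{1/2}Y^-(w)\Gh.
\end{gather*}

We first compute $\beta^2$, by the usual Riemann--Roch property of the Gamma class. For $\arg w=\pi/2$, the pairing $\big(Y^-(e^{-\pi\ii}w)\Gh,Y^-(w)\Gh\big)$ tends to $\beta^2$. By the unitarity of $S$ it is independent of $w$ and equals
\begin{gather*}
\big(e^{-\pi\ii\rho}e^{-\pi\ii\mu}\Gh,\Gh\big)=\ii^N\int_X\prod_{i=1}^N\frac{e^{-\pi\ii\delta_i}\,\pi\delta_i}{\sin\pi\delta_i}=\ii^N(-2\pi\ii)^N\int_X{\rm td}(X)=(2\pi)^N,
\end{gather*}
since $\chi(\mathcal O_X)=1$. So $\beta^2=(2\pi)^N$.

Next we compute $\alpha\beta$. For small $\eta>0$, deform $C_\infty$ into a loop around $[T-\eta,T]$ together with paths in $\operatorname{Re}x\leq T-\eta$. As in \eqref{watson}, now with the positive sign, we obtain
\begin{gather*}
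Y(w)\pt=\frac{e^{Tw}}{\Gamma(3/2)}\big(\alpha e+O(1/w)\big),\qquad w\to+\infty.
\end{gather*}
On the other hand $\big(Y(w)\pt,Y^-(w)\Gh\big)=\big(\pt,\Gh\big)=1$. Hence $\alpha\beta=\sqrt\pi/2$, and $-4\sqrt\pi\,\alpha/\beta=-2\pi/\beta^2=-(2\pi)^{1-N}$.
\end{proof}

Integrating by parts, we deduce
\begin{gather}\label{thk}
\int_{C_T}e^{-wx}(-\partial_x)^j\xi\,\dd x=-(2\pi)^{1-N}(-w)^jS(-w)\,w^{\mu+1/2}e^{-\ell\rho}\,\Gh,\qquad\ell=\ln w.
\end{gather}
Inserting this in \eqref{Oxi} and using \eqref{anc} gives \eqref{gammaf}.

Suppose that $\Gh=G(c_1)$, so that $G(0)=1$. The operator $(-\partial_\ell)^k/G(-\partial_\ell)$ is well defined on polynomials in $\ell$, and sends $e^{-\ell\rho}\Gh$ to $e^{-\ell\rho}c_1^k$. Applying it to \eqref{thk} and setting $\ell=0$ yields
\begin{gather*}
-(2\pi)^{1-N}w^{k-(N-1)/2}\sum_{b}(-w)^bS_{b-j}c_1^k.
\end{gather*}
Thus the functionals \eqref{explicit} satisfy \eqref{key}, and Sections~\ref{sec:stable}--\ref{sec:unstable} finish the proof.\qed

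\section{Topological recursion for the stationary series}\label{sec:tr}

\subsection{Continuation of $\Omega_{0,2}$}

The series $\Omega_{0,2}$ converges for large $x_1,x_2$. Indeed, for $a\geq b$, formula \eqref{two} bounds $|\langle\tau_a(\pt)\tau_b(\pt)\rangle_0|$ by a constant times $(b+1)\|U\|^{a+b+1}/(a!\,b!)$. Let $\zeta$ be the primitive of $\xi$ on $\cs$ which tends to $0$ along the base half-line. The formula below is a form of the period bidifferential, compare \cite{XZ}.

\begin{lemma}\label{O02}
We have
\begin{gather*}
\Omega_{0,2}(x_1,x_2)=\partial_{x_2}\frac{\big(\zeta(x_1),(x_2-U)\zeta(x_2)\big)}{x_1-x_2}.
\end{gather*}
In particular $\Omega_{0,2}$ is meromorphic on $\cs^2$, with poles only above $x_1=x_2$.
\end{lemma}

\begin{proof}
Integrating \eqref{second} gives $(x-U)\xi=-(\mu+\frac12)\zeta$. Using this twice, we see that $\partial_{x_1}+\partial_{x_2}$ sends the numerator to $(x_2-x_1)(\xi(x_1),\zeta(x_2))$. By Proposition~\ref{cont}, it therefore sends both sides of the claimed identity to $-(\xi(x_1),\xi(x_2))$. Both sides tend to $0$ when $x_1,x_2\to+\infty$ with $x_1-x_2\neq0$ fixed. So they agree.
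\end{proof}

\subsection{The local recursion}

Assume that the eigenvalues $u_j$ are distinct, and choose $e_j\in H_{u_j}$ with $(e_j,e_j)=1$. Let
\begin{gather*}
\varphi_j=2^{-1/2}(x-u_j)^{-3/2}\big(e_j+O(x-u_j)\big)
\end{gather*}
be the solution of the second kind in Lemma~\ref{local}. We call a Laurent series in $(x-u_j)^{1/2}$ \emph{odd} if it contains no integer power of $x-u_j$. For $k\in\bz$, let $\varphi_j^{(k)}$ be the $k$th derivative of $\varphi_j$, where for $k<0$ we take odd primitives.

We use the following result of Milanov \cite[Theorems~1.1 and~1.2, Corollary~1.3]{Mil}, a form of the theorem of \cite{DOSS}. It applies to Gromov--Witten invariants by \cite{Tel}. We state it in our sign conventions, in which it gives $\langle\tau_0^3\rangle_0=1$ and $\langle\tau_1\rangle_1=\frac1{24}$ for a point.

\begin{known}\label{milanov}
The series $B_j(x',x)=\sum_{k\geq0}(-1)^{k+1}\big(\varphi_j^{(k)}(x'),\varphi_j^{(-k-1)}(x)\big)$ continues to a function of the form $2(x'-x)^{-2}+B_j^0(x)+O(x'-x)$ near the diagonal. Write $\Phi_j=\Phi[\varphi_j](x)$ and set
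\begin{gather*}
\langle\Phi_j\Phi_j\rangle_0:=B_j^0(x),\qquad\langle\Phi_j\,\ta_k(v)\rangle_0:=-\big(\varphi_j^{(-k-1)}(x),v\big).
\end{gather*}
Let $2g-2+n>0$, let $a_2,\ldots,a_n$ be ancestor insertions, and put $a_J=\prod_{i\in J}a_i$. Then
\begin{gather*}
\langle\ta_k(v)\,a_I\rangle_g=\frac14\sum_j\Res_{x=u_j}\frac{\big(\varphi_j^{(-k-2)},v\big)}{\big(\varphi_j^{(-2)},1\big)}\Bigg[\langle\Phi_j\Phi_ja_I\rangle_{g-1}+\sum^\circ_{\substack{h+h'=g\\ J\sqcup J'=I}}\langle\Phi_ja_J\rangle_h\langle\Phi_ja_{J'}\rangle_{h'}\Bigg]\dd x.
\end{gather*}
\end{known}

\subsection{Proof of Theorem~\ref{th:tr}}

By Lemma~\ref{local}, on each component above a punctured disc at $u_j$ we have $\xi(\ux)=\lambda_j\varphi_j(x)$ for a constant $\lambda_j$. Proposition~\ref{full} says that $E_{u_j}\neq0$, so the component can be chosen with $\lambda_j\neq0$. We now express each term of Theorem~\ref{milanov} through the stationary series.

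\textbf{Stable terms.} By \eqref{Oxi}, underlining an argument replaces $\Phi[\xi](x)$ by $\lambda_j\Phi_j$.

\textbf{The $(0,1)$ term.} The function $y(\ux)$ is odd, with second derivative $\lambda_j(\varphi_j,1)$. So $y(\ux)=\lambda_j\big(\varphi_j^{(-2)},1\big)$.

\textbf{The $(0,2)$ terms.} We claim that, as series in $(x-u_j)^{1/2}$,
\begin{gather}\label{d02}
\Omega_{0,2}(x_1,\ux)=-\lambda_j\sum_{k\geq0}\big((-\partial_{x_1})^k\xi(x_1),\varphi_j^{(-k-1)}(x)\big)=\lambda_j\big\langle\Phi_j\,\Phi[\xi](x_1)\big\rangle_0.
\end{gather}
Both sides are odd, the left one by Lemma~\ref{O02}. The operator $\partial_{x_1}+\partial_x$ sends both to $-\lambda_j(\xi(x_1),\varphi_j(x))$. It is injective on odd series with coefficients depending on $x_1$, as one sees from the lowest power of $x-u_j$. This proves \eqref{d02}.

Underlining the first variable as well gives $\Omega_{0,2}(\ux',\ux)=\lambda_j^2B_j(x',x)$. This is \eqref{kappa}, with $\kappa_j=\lambda_j^2$ and $P_j=\lambda_j^2B_j^0$. Integrating \eqref{d02} gives
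\begin{gather*}
\frac{\int_{u_j}^x\Omega_{0,2}(x_1,\ux')\,\dd x'}{y(\ux)}=-\sum_{k\geq0}\frac{\big(\varphi_j^{(-k-2)}(x),(-\partial_{x_1})^k\xi(x_1)\big)}{\big(\varphi_j^{(-2)}(x),1\big)}.
\end{gather*}

Now apply Theorem~\ref{milanov} with $v=(-\partial_{x_1})^k\xi(x_1)$ and $a_i=\Phi[\xi](x_i)$, and sum over $k$. Only finitely many terms contribute to each residue. The left-hand side becomes $\Omega_{g,n}$. The square bracket becomes $\kappa_j^{-1}$ times the square bracket of Theorem~\ref{th:tr}, and the last display identifies the kernel.\qed

\appendix
\section{Formal invariants}

Here we drop admissibility. We regard \eqref{corr}, for rational classes $\gamma_i$, as an element of the integral domain $\bq[[q,t]]$ of formal series in the Novikov variables and the coordinates of $t$. Fix an ample divisor class $D$, and let $\partial$ be the derivation with $\partial q^d=(D\cdot d)q^d$ and $\partial t=0$. Let $K$ be the smallest subfield of the fraction field $K_0$ of $\bq[[q,t]]$ which contains these invariants and the coordinates of $t$, and is stable under $\partial$. It is countable, so it embeds in $\bc$.

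\begin{proposition}
Assume that the formal big quantum cohomology of $X$ is generically semisimple. For any embedding $K\hookrightarrow\bc$, the conclusion of Theorem~\ref{th:main} holds for the images of the invariants.
\end{proposition}

In particular, for every such $X$ the stationary invariants determine all the others by linear operations on each insertion, which do not depend on $g$ or $n$.

\begin{proof}
The eigenvalues of $U$ over $\overline K$ are canonical coordinates \cite{Dub}, hence distinct. The identities of Section~\ref{sec:S} hold over $K$, with $\partial$ in place of $\partial_s$ in \eqref{div}. So the whole proof applies except for Lemma~\ref{Dstable}, and we must show again that $DV\subseteq V$.

Let $\mathcal R$ be the space of $f\in H[w]$ with $(f(w),S(w)\pt)=0$. We claim that
\begin{gather}\label{Vrel}
V=\big\{A\in H\ \big|\ (f(w),S(w)w^\mu A)=0\ \text{for all}\ f\in\mathcal R\big\}.
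\end{gather}
If $f=\sum_kf_kw^k\in\mathcal R$, then $\sum_k(f_k,(-\partial_x)^k\xi)$ vanishes for $x\gg0$, hence on $\cs$. By Lemma~\ref{class}, $f$ annihilates $Y(w)V=S(w)w^\mu V$. Conversely, by Lemma~\ref{wronsk} the subspace $Y(w)V$ has polynomial Pl\"ucker coordinates. So for generic $w$ it is cut out by polynomial vectors $f$ which annihilate it identically. These lie in $\mathcal R$ because $\pt\in V$. This proves \eqref{Vrel}.

Both $\mathcal R$ and $V$ are thus defined by linear equations over $K$. Write $\mathcal R_K$ and $V_K$ for their $K$-points. For $f\in\mathcal R_K$ and $A\in V_K$, apply $\partial$ to the equation in \eqref{Vrel} and use \eqref{div}:
\begin{gather*}
\big(\partial f+wD\star f,\,Sw^\mu A\big)+\big(f,\,Sw^\mu(\partial A-DA)\big)=0.
\end{gather*}
Taking $A=\pt$ shows that $\partial f+wD\star f\in\mathcal R_K$. So the first term vanishes for all $A\in V_K$, and $V_K$ is stable under $\partial-D$.

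Let $P$ generate $\Lambda^rV_K$, scaled so that one of its coordinates of lowest weight, in a rational homogeneous basis, is $1$. Then $\partial P-DP$ is a multiple of $P$, where $D$ acts as a derivation. The chosen coordinate shows that this multiple is $0$. Let $z$ be a new variable. The substitution $q^d\mapsto q^dz^{D\cdot d}$ embeds $K$ in $K_0((z))$ and turns $\partial$ into $z\partial_z$. Writing $P=\sum_nP_nz^n$, we get $(n-D)P_n=0$. Since $D$ is nilpotent, $P=P_0$ and $DP=0$. Hence $e^DV=V$, and $DV\subseteq V$.
\end{proof}

\end{document}
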